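\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\title{Cubic TSP -- a short proof of the $1.3$ and $1.25$ bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Candráková and Lukoťka that simple connected bridgeless cubic graphs of order $n\ge 8$ admit travelling salesman tours of length at most $1.3\cdot n-2$. The proof is one induction with two cases, and it yields a tour of length at most $1.25\cdot n-1.5$ in quadratic time.
\end{abstract}

\section{Introduction}

The \emph{travelling salesman problem} (\emph{TSP}) asks for a shortest round trip through a given set of points. When the distances form a metric, the algorithm of Christofides \cite{C} comes within a factor $1.5$ of the optimum. In \emph{graphic TSP} the metric is that of an unweighted connected graph, so the task is to find a shortest closed walk through all vertices. A closed walk through all vertices is called a \emph{TSP tour}. For this variant Seb\H{o} and Vygen \cite{SV} obtained the ratio $1.4$.

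We are concerned with simple connected bridgeless cubic graphs. Boyd et al.\ \cite{BSSS} found tours of length at most $4/3\cdot n-2$ in such graphs of order $n\ge 6$, and Mömke and Svensson \cite{MS} reached the coefficient $4/3$ for bridgeless subcubic graphs as well. In the cubic case it was lowered to $4/3-1/61236$ by Correa, Larré, and Soto \cite{CLS} and to $4/3-1/8754$ by van Zuylen \cite{Z}. Candráková and Lukoťka \cite{CL} proved the following.

\begin{theorem}\label{thm1}
Every simple connected bridgeless cubic graph of order $n\ge 8$ has a TSP tour of length at most $1.3\cdot n-2$.
\end{theorem}

Their proof combines reducible subgraphs, the perfect matching polytope, and a cost analysis of local changes of a $2$-factor. Dvořák, Král', and Mohar \cite{DKM} obtained the bound $9/7\cdot n-1$ by a sequence of reductions of subcubic graphs. Wigal, Yoo, and Yu \cite{WYY} then confirmed a conjecture from \cite{DKM}: a simple $2$-connected subcubic graph with $n_2$ vertices of degree $2$ has a tour of length at most $(5n+n_2)/4-1$. This implies Theorem~\ref{thm1} for $n\notin\{8,12,16\}$. It has recently been applied to the path version of the problem \cite{H} and refined to improve the approximation of subcubic TSP \cite{WY}. The coefficient $5/4$ is optimal even for cubic graphs \cite{DKM,LM}.

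Our aim is a short proof of Theorem~\ref{thm1}. We obtain it in a stronger form, which is tight for the Petersen graph.

\begin{theorem}\label{thm2}
Every simple connected bridgeless cubic graph of order $n\ge 6$ has a TSP tour of length at most $1.25\cdot n-1.5$.
\end{theorem}

\noindent Indeed, $n$ is even, and for $n\ge 10$ we have $1.25\cdot n-1.5\le 1.3\cdot n-2$. For $n=8$ the tour has length at most $\lfloor 8.5\rfloor=8$, as required in Theorem~\ref{thm1}. The tour can be found in time $O(n^2)$.

The contribution of this paper is the proof; the bound itself can also be deduced from the description of the extremal graphs in \cite{WYY}. That paper is the closest to ours, and we take from it the decomposition into chains of blocks and the idea of balancing a passage through a block against its avoidance. Moreover, up to a change of normalisation, the bounds $0$ and $2$ in our Lemma~\ref{key} are the inequalities of \cite[Theorem~2.4, (T1) and (T4), and Lemma~3.2]{WYY}. There they come from a simultaneous induction on four statements, three of which describe the structure of extremal or nearly extremal graphs. We show that the inequality with three terminals, once the terminals are allowed to coincide, carries the induction alone, so that no structural description is needed. We also sharpen it for nonadjacent terminals, which gives the additive constant without any inspection of small graphs. The theorem of Wigal, Yoo, and Yu follows in a few more lines.

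In Section~\ref{sec2} we introduce the gain of a factor and translate Theorem~\ref{thm2} into Theorem~\ref{thm3}. Section~\ref{sec3} describes the pieces left after a vertex of degree $2$ is deleted. Section~\ref{sec4} contains the induction. In Section~\ref{sec5} we deduce Theorem~\ref{thm3} and give the algorithm.

\section{Even factors, gain}\label{sec2}

Our graphs are simple and \emph{subcubic}, that is, of maximum degree at most $3$. A \emph{circuit} is a connected $2$-regular graph. A graph is \emph{$2$-edge-connected} if it is connected and has no bridge. This includes the graph with one vertex, which we call \emph{trivial}. In a nontrivial $2$-edge-connected graph all degrees are at least~$2$.

An \emph{even factor} of a graph $H$ is a spanning subgraph with all degrees even; it consists of disjoint circuits and isolated vertices. Let $s$ and $t$ be vertices of degree at most $2$ in $H$. If $s\neq t$, then an \emph{$(s,t)$-factor} is a spanning subgraph whose vertices of odd degree are exactly $s$ and $t$. One of its components is a path from $s$ to $t$ and the others are circuits or isolated vertices. By an \emph{$(s,s)$-factor} we mean any even factor, whether or not $s$ is isolated in it. The \emph{gain} of a factor $F$ of $H$ that contains $c(F)$ circuits is
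$$
g(F)=|E(F)|-|E(H)\setminus E(F)|-4\cdot c(F).
$$
Thus a used edge counts $+1$, an unused edge $-1$, and a circuit $-4$. The gain of a factor of a subgraph is always computed within that subgraph.

We turn even factors into tours in the usual way (see \cite{CL,DKM}). Let $G$ be a connected graph with $n$ vertices and $m$ edges. An even factor $F$ of $G$ has $n-|E(F)|$ isolated vertices, so it can be made connected by adding $c(F)+n-|E(F)|-1$ edges of $G$. Adding each of them twice gives a connected Eulerian multigraph, and hence a TSP tour of length
\begin{equation}\label{eqtour}
2n-2-|E(F)|+2\cdot c(F)=2n-2-\frac{m+g(F)}{2}.
\end{equation}
For a cubic graph this is $1.25\cdot n-2-g(F)/2$. Theorem~\ref{thm2} therefore follows from the next statement.

\begin{theorem}\label{thm3}
Every $2$-edge-connected cubic graph other than $K_4$ has an even factor of gain at least $-1$.
\end{theorem}

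The induction works with vertices of degree $2$. A standard ear argument allows us to create three of them.

\begin{lemma}\label{vertex}
Every $2$-edge-connected cubic graph $G$ has a vertex $v$ such that $G-v$ is $2$-edge-connected.
\end{lemma}
\begin{proof}
Let $W$ be a largest proper subset of $V(G)$ that induces a $2$-edge-connected graph. An \emph{ear} is a trail $wv_1\dots v_rw'$ in which $w,w'\in W$, possibly $w=w'$, and $v_1,\dots,v_r$ are $r\ge 1$ distinct vertices outside $W$. An edge leaving $W$ lies on a circuit, so an ear exists. Take a shortest one. The set $W\cup\{v_1,\dots,v_r\}$ induces a $2$-edge-connected graph, hence it is $V(G)$. If $r\ge 2$, then the third edge at $v_1$ leads to $W$ or to some $v_i$ with $i\ge 3$, and in both cases it gives a shorter ear. So $r=1$ and we take $v=v_1$.
\end{proof}

\section{Beads and links}\label{sec3}

Let $H$ be a $2$-edge-connected graph and let $s$ be a vertex of degree $2$. As $s$ lies on a circuit, $H-s$ is connected. Every bridge of $H-s$ separates the two neighbours of $s$, for otherwise it would be a bridge of $H$. Consequently, the components left after deleting all bridges of $H-s$ are arranged in a row $B_1,\dots,B_k$ that leads from one neighbour of $s$ to the other. We call them \emph{beads}; they are $2$-edge-connected induced subgraphs of $H$. The edges of $H$ outside the beads are the \emph{links}
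$$
e_0=sa_1,\quad e_1=b_1a_2,\quad\dots,\quad e_{k-1}=b_{k-1}a_k,\quad e_k=b_ks,
$$
where $a_l,b_l\in V(B_l)$. We are free to \emph{reverse} the numbering, which also exchanges the names $a$ and $b$ in each bead.

\begin{observation}\label{beads}
If a bead $B_l$ is nontrivial, then $a_l\neq b_l$, and both these vertices have degree $2$ in $B_l$ and degree $3$ in $H$. If $k=1$, then $B_1$ is nontrivial.
\end{observation}
\begin{proof}
Each vertex of a nontrivial bead has at least two edges inside the bead, which leaves room for at most one link. If $k=1$, then $B_1$ contains both neighbours of $s$, and they are distinct because $H$ is simple.
\end{proof}

We shall build factors of $H$ from some of the links and one factor of each bead. A circuit of $H$ either lies in a bead or uses all the links. This gives the following rule.

\begin{observation}\label{glue}
If some link is unused, then the gain of the resulting factor is the sum of the gains in the beads, plus $1$ for each used link, minus $1$ for each unused link. If all links are used and each $B_l$ carries an $(a_l,b_l)$-factor, then the result is an even factor with exactly one new circuit, and its gain is the same sum decreased by $4$.
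\end{observation}

\section{Finding a suitable pair of factors}\label{sec4}

We construct two factors at once and estimate the sum of their gains. The advantage is that a link used by exactly one of them contributes nothing to this sum.

\begin{lemma}\label{key}
Let $H$ be a $2$-edge-connected graph and let $s,t,t'$ be vertices of degree at most $2$, where $t\neq s$ unless $H$ is trivial. Then $H$ has an $(s,t)$-factor $F$ and an $(s,t')$-factor $F'$ such that
$$
g(F)+g(F')\ge
\begin{cases}
0 & \text{if $t'\in\{s,t\}$,}\\
2 & \text{if $t'\notin\{s,t\}$ and $tt'\in E(H)$,}\\
4 & \text{if $t'\notin\{s,t\}$ and $tt'\notin E(H)$.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Call such $(F,F')$ a \emph{good pair} for $(s;t,t')$. We use induction on $|V(H)|$. The only factor of a trivial graph has gain $0$, so let $H$ be nontrivial. Then $s$, $t$, and $t'$ have degree $2$. Form the beads and links with respect to $s$. By Observation~\ref{beads}, in a nontrivial bead $B_l$ the vertices $a_l$ and $b_l$ have degree $2$ and differ from each other and from $t$ and $t'$. This justifies every use of the induction hypothesis below.

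\medskip\noindent
\emph{Case 1: $t$ and $t'$ lie in the same bead $B_j$.}
In every other bead $B_l$ take a good pair $(P_l,Q_l)$ for $(a_l;b_l,a_l)$. Thus $P_l$ is an $(a_l,b_l)$-factor, $Q_l$ is an even factor, and $g(P_l)+g(Q_l)\ge 0$. Consider two ways of getting from $s$ to $B_j$:
\begin{itemize}
\item use the links $e_0,\dots,e_{j-1}$, with $P_l$ for $l<j$ and $Q_l$ for $l>j$;
\item use the links $e_j,\dots,e_k$, with $Q_l$ for $l<j$ and $P_l$ for $l>j$.
\end{itemize}
Each link, each $P_l$, and each $Q_l$ is used in exactly one of the two ways. Their contributions to the sum in Observation~\ref{glue} therefore add up to $\sum_{l\neq j}(g(P_l)+g(Q_l))\ge 0$. Reversing the numbering if necessary, we may assume that the contribution of the first way is nonnegative.

Now take a good pair for $(a_j;t,t')$ in $B_j$ and extend both its members in the first way. We get an $(s,t)$-factor and an $(s,t')$-factor of $H$, and neither gain has decreased. If $t=t'$, then the required bound is $0$. Otherwise $B_j$ is nontrivial, so $a_j,t,t'$ are distinct and the bound for $(a_j;t,t')$ in $B_j$ equals the bound for $(s;t,t')$ in $H$. Hence the extended pair is good.

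\medskip\noindent
\emph{Case 2: no bead contains both $t$ and $t'$.}
Regard $s$ as an additional trivial bead $B_{k+1}$, and let $t\in V(B_i)$ and $t'\in V(B_j)$. If $t'\neq s$, choose the direction of the numbering so that $i<j$. If $t'=s$, then $i<j=k+1$ in both directions, and we choose one with $i<k$ unless $k=1$.

The factor $F$ uses the links $e_i,\dots,e_k$ and the factor $F'$ uses the links $e_0,\dots,e_{j-1}$ (Figure~\ref{fig}). In each bead $B_l$, $1\le l\le k$, we take a good pair for the triple in the following table, and we divide its members between $F$ and $F'$ as indicated.
\begin{center}
\begin{tabular}{cccc}
bead & triple & part of $F$ & part of $F'$\\
\hline
$l<i$ & $(a_l;b_l,a_l)$ & even factor & $(a_l,b_l)$-factor\\
$l=i$ & $(b_l;t,a_l)$ & $(b_l,t)$-factor & $(b_l,a_l)$-factor\\
$i<l<j$ & $(a_l;b_l,b_l)$ & $(a_l,b_l)$-factor & $(a_l,b_l)$-factor\\
$l=j$ & $(a_l;b_l,t')$ & $(a_l,b_l)$-factor & $(a_l,t')$-factor\\
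$l>j$ & $(a_l;b_l,a_l)$ & $(a_l,b_l)$-factor & even factor
\end{tabular}
\end{center}
Then $F$ is an $(s,t)$-factor and $F'$ is an $(s,t')$-factor of $H$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[bead/.style={draw,circle,minimum size=9mm,inner sep=0pt}]
\node (sl) at (0,0) {$s$};
\node[bead] (p) at (1.5,0) {$B_1$};
\node[bead] (q) at (4,0) {$B_i$};
\node[bead] (r) at (7,0) {$B_j$};
\node[bead] (u) at (9.5,0) {$B_k$};
\node (sr) at (11,0) {$s$};
\draw (sl) -- (p);
\draw (u) -- (sr);
\draw[dashed] (p) -- (q) -- (r) -- (u);
\draw[->,thick] (0,0.8) -- node[above] {$F'$} (7,0.8) node[right] {$t'$};
\draw[->,thick] (11,-0.8) -- node[below] {$F$} (4,-0.8) node[left] {$t$};
\end{tikzpicture}
\caption{The two factors in Case 2. The vertex $s$ is drawn twice.}
\label{fig}
\end{figure}

We compute $g(F)+g(F')$ by Observation~\ref{glue}. The $j-i$ links $e_i,\dots,e_{j-1}$ are used by both factors and contribute $2$ each. Every other link is used by exactly one factor and contributes $0$. Every bead contributes at least $0$. Each of $B_i$ and $B_j$ contributes at least $2$ if it is nontrivial, since its triple then consists of distinct vertices. Finally, a new circuit arises only in $F'$, and only when $t'=s$. Let $r$ be the number of nontrivial beads among $B_i$ and $B_j$, and put $d=j-i+r\ge 1$. We have shown that
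$$
g(F)+g(F')\ge
\begin{cases}
2d & \text{if $t'\neq s$,}\\
2d-4 & \text{if $t'=s$.}
\end{cases}
$$
If $d\ge 2$, then the pair is good. Let $d=1$, so that $j=i+1$ and both $B_i$ and $B_j$ are trivial. If $t'=s$, then $i=k$, and our choice of direction forces $k=1$, contrary to Observation~\ref{beads}. Hence $t'\neq s$ and $tt'$ is the link $e_i$. The required bound is then $2=2d$, and the pair is good again.
\end{proof}

\section{Proof and algorithm}\label{sec5}

One application of Lemma~\ref{key} now proves Theorem~\ref{thm3}, and with it Theorems~\ref{thm2} and~\ref{thm1}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $G$ be the graph and let $v$ be the vertex given by Lemma~\ref{vertex}. As $G\neq K_4$, the neighbours of $v$ can be named $s,t,t'$ so that $t$ and $t'$ are not adjacent. Lemma~\ref{key} provides an $(s,t)$-factor and an $(s,t')$-factor of $G-v$ whose gains add up to at least $4$. One of them, say the $(s,t)$-factor, has gain at least $2$. Adding the path $svt$ turns it into an even factor of $G$. This brings two used edges, one unused edge, and one circuit, so the gain is at least $2+2-1-4=-1$.
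\end{proof}

The bound for subcubic graphs is obtained just as quickly.

\begin{corollary}[Wigal, Yoo, and Yu \cite{WYY}]
A simple $2$-connected subcubic graph with $n$ vertices, $n_2$ of them of degree $2$, has a TSP tour of length at most $(5n+n_2)/4-1$.
\end{corollary}
\begin{proof}
The graph has $(3n-n_2)/2$ edges, so by (\ref{eqtour}) we need an even factor of gain at least $-2$. A Hamiltonian circuit of $K_4$ has gain $-2$, and Theorem~\ref{thm3} covers the other cubic graphs. If there is a vertex of degree $2$, form the beads and links with respect to it. Lemma~\ref{key} for $(a_l;b_l,b_l)$ shows that each bead has an $(a_l,b_l)$-factor of nonnegative gain. Together with all the links these form an even factor of gain at least $(k+1)-4\ge -2$.
\end{proof}

It remains to bound the time needed to construct the tour of Theorem~\ref{thm2}. Bridges can be found in linear time, so we find the vertex of Lemma~\ref{vertex} in time $O(n^2)$ by trying all vertices. The proof of Lemma~\ref{key} is a recursive procedure that returns a good pair, and it makes exactly one recursive call for each of the beads $B_1,\dots,B_k$. (In Case~1 the call for $B_j$ comes last, after the direction has been chosen.) Apart from these calls it takes time linear in $|V(H)|$. The graphs at any one depth of the recursion are vertex-disjoint and the depth is at most $n$, so the total time is $O(n^2)$. The even factor is then converted into a TSP tour in linear time as in Section~\ref{sec2}.

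\end{document}
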